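\documentclass[11pt,a4paper]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\LM}{\textsc{LongestMatch}}
\newcommand{\pos}{\mathit{pos}}
\newcommand{\Zq}{\mathbb{Z}_q}

\begin{document}

\title{The Approximation Ratio of LongestMatch Is $2^{\Theta(\sqrt{\log n})}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine the approximation ratio of \LM, the classical grammar compressor
that keeps replacing a longest repeated string by a new nonterminal. In 2005,
Charikar et al.\ placed this ratio between $\Omega(\log\log n)$ and
$O((n/\log n)^{2/3})$ on texts of length $n$, and left the gap open. We prove
that it is $2^{\Theta(\sqrt{\log n})}$, however ties are broken. Thus \LM\ is
always within a factor $n^{o(1)}$ of the smallest grammar, but not within any
polylogarithmic factor. The upper bound rests on the primary occurrences of
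LZ77-based indexing. The lower bound is an explicit family of texts.
\end{abstract}

\section{Introduction and Related Work}

A grammar compressor represents a text $T$ of length $n$ by a context-free
grammar that generates only $T$. The size of the grammar is the total length of
its right-hand sides, and $g$ denotes the least possible size. Computing $g$ is
NP-hard, so a compressor is judged by its \emph{approximation ratio}: the
largest quotient between its output size and $g$ over the texts of length $n$,
on any alphabet \cite{CLL05}. Ratio $O(\log n)$ is attained by algorithms
designed for that purpose \cite{CLL05,Ryt03}.

Several well-known compressors follow a simpler plan. They start from the rule
$S\to T$, and repeatedly choose a repeated string and replace it everywhere by
a new nonterminal. Charikar et al.\ \cite{CLL05} call these algorithms
\emph{global}. RePair \cite{LM00} chooses a most frequent string, and Greedy
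\cite{AL00} one that saves the most. \LM, due to Kieffer and Yang \cite{KY00},
chooses a longest one. Longest-first substitution has been used to estimate the
entropy of DNA \cite{LLY00}, and its efficient implementation has been studied
in detail \cite{NIB09}.

Charikar et al.\ proved that every global algorithm has ratio
$O((n/\log n)^{2/3})$. Their lower bounds were far smaller, only
$\Omega(\log\log n)$ for \LM, and they singled out the global algorithms as a
main topic for further research. The lower bound was later raised to
$\Omega(\log n/\log\log n)$ for RePair by Bannai et al.\ \cite{BHH21}, and very
recently for Greedy by Hucke \cite{Huc26}. The exact ratio of \LM\ is known on
unary texts, where it is a constant \cite{Huc19}. On general texts, to our
knowledge, neither of its two original bounds has been improved.

Our starting point comes from text indexing. The LZ77 self-index of Kreft and
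Navarro \cite{KN11}, which builds on an index of K\"arkk\"ainen and Ukkonen
\cite{KU96}, divides the occurrences of a pattern into \emph{primary} ones,
which touch the end of an LZ77 phrase, and \emph{secondary} ones, which are
copies of earlier occurrences. Every substring of $T$ can therefore be found at
one of only $z\le g$ places, where $z$ is the number of phrases. The general
bound of Charikar et al.\ uses a counting form of this fact, that $T$ has at
most $g\ell$ distinct substrings of length $\ell$. We also use the positions:
two strings whose primary occurrences start close together share a long
substring, and \LM\ cannot have left both of them intact.

In this paper we close the gap for \LM, up to the constant in the exponent. We
show that its output always has size $O(z\,2^{5\sqrt{\log(2n/z)}})$, with
logarithms in base 2. We then give, for every large $n$, a text on which the
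output exceeds $g$ by a factor $2^{\sqrt{(\log n)/2}-O(\log\log n)}$. Both
results hold for every way of breaking ties. They also describe the same
phenomenon: the number of fragments that the algorithm has to handle can double
each time their length drops by a factor $2^{\Theta(\sqrt{\log n})}$.

\section{LongestMatch as a Cutting Process}

We begin with the algorithm and with the parsing we compare it to.

\begin{definition}[\cite{KY00,CLL05}]
A \emph{repeat} of a grammar is a string of length at least 2 with two
non-overlapping occurrences on the right-hand sides. \LM\ starts from $S\to T$
and performs \emph{rounds} while there is a repeat. A round chooses a longest
repeat $\gamma$, scans the right-hand sides from left to right replacing the
occurrences of $\gamma$ by a new nonterminal $A$, and adds the rule
$A\to\gamma$.
\end{definition}

Charikar et al.\ choose a longest string among those they call maximal. A
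longest repeat is always maximal in their sense, so the two definitions agree.

\begin{definition}[\cite{ZL77,KN11}]
The \emph{LZ77 parsing} cuts $T$ from left to right into $z$ \emph{phrases}.
Each is the longest prefix of the remaining text that occurs in the part
already parsed, followed by the next letter if there is one. An occurrence of a
string in $T$ is \emph{primary} if it covers the last letter of some phrase.
\end{definition}

An occurrence that is not primary lies in the copied part of a phrase, and so
it has a copy further left. Hence every substring of $T$ has a primary
occurrence. It is known that $z\le g$ \cite{CLL05,Ryt03}.

The next observation is familiar from work on longest-first substitution
\cite{LLY00,NIB09}.

\begin{lemma}\label{lem:mono}
Every repeat of the grammar after a round was a repeat before that round.
\end{lemma}

\begin{proof}
If a repeat contained the new nonterminal $A$, expanding $A$ would give a
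repeat of the old grammar longer than $\gamma$. Any other repeat is a repeat of
the old grammar, since an occurrence inside the new rule can be moved into one
of the replaced occurrences of $\gamma$.\qed
\end{proof}

Thus repeats consist only of terminals. The length of a longest repeat, which
we call the \emph{threshold}, never increases. We let it be 1 when no repeat is
left.

A \emph{piece} is a maximal nonempty stretch of terminals on a right-hand side.
Every piece is a substring of $T$. A round cuts occurrences of $\gamma$ out of
some pieces. We call what remains of those pieces the \emph{overhangs}, and we
call the new piece $\gamma$ the \emph{body}.

For example, on \texttt{abcdef1bcdefg2defg} the first round chooses
\texttt{bcdef}, and leaves the pieces \texttt{a}, \texttt{1}, \texttt{g2defg}
and \texttt{bcdef}. The second round chooses \texttt{def}. Its overhangs are
\texttt{g2}, \texttt{g} and \texttt{bc}, and then no repeat remains.

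\begin{lemma}\label{lem:size}
If \LM\ replaces $F$ occurrences in total, its output has size at most
$3F+4z+1$.
\end{lemma}

\begin{proof}
The final right-hand sides hold $F$ nonterminals. There are at most $F/2$
rounds, and thus at most $1+3F/2$ final pieces. Split each of them into
disjoint strings of length 2 and at most one extra letter. These strings are
all different, as no repeat is left. Each has a primary occurrence, so there
are at most $2z$ of them. Hence at most $4z+1+3F/2$ terminals remain.\qed
\end{proof}

\section{Upper Bound}

We have to bound $F$. Set
\[
 m=2n/z,\qquad \varepsilon=\sqrt{6/\log m},\qquad \eta=8^{-1/\varepsilon}<1 .
\]
A round that replaces $f\ge2$ occurrences removes
$(f-1)|\gamma|\ge f|\gamma|/2$ terminals from the grammar. So the rounds with
$|\gamma|>m$ replace at most $2n/m=z$ occurrences, and they leave at most
$2z+1$ pieces.

In the remaining rounds, we call a replaced occurrence \emph{loose} if its
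piece is longer than $(1+\eta)|\gamma|$, and \emph{tight} otherwise. We first
count the loose occurrences, and then charge the tight ones to them.

\subsection{Loose Occurrences}

\begin{lemma}\label{lem:loose}
There are $O(z\eta^{-2}\log m)$ loose occurrences.
\end{lemma}

\begin{proof}
Divide the rounds into $O(\eta^{-1}\log m)$ \emph{epochs}. An epoch consists of
the rounds with $\mu<|\gamma|\le(1+\eta/2)\mu$, where $\mu\ge1$ is a power of
$1+\eta/2$. Fix an epoch and let $L=\lfloor(1+\eta)\mu\rfloor+1\le3\mu$.

Consider the pieces of length at least $L$ when the epoch starts. From each
such piece $X$ take $\lfloor|X|/L\rfloor$ disjoint fragments of length $L$,
called \emph{bricks}. Since bricks do not overlap, no two of them have a common
substring longer than $(1+\eta/2)\mu$.

Map each brick to a primary occurrence of its content in $T$. If two of these
occurrences started less than $\eta\mu/2$ positions apart, the two bricks would
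share a substring longer than $L-\eta\mu/2>(1+\eta/2)\mu$. So the starting
positions are at least $\eta\mu/2$ apart. The occurrences that cover the last
letter of a given phrase start within $L$ consecutive positions, and hence
there are at most $1+6/\eta$ of them. It follows that there are $O(z/\eta)$
bricks, and that the pieces under consideration have total length
$O(z\mu/\eta)$.

A loose occurrence of this epoch lies in a piece of length at least $L$, and
the bodies created in the epoch are shorter than $L$. So the loose occurrences
are disjoint fragments of the pieces under consideration. Each is longer than
$\mu$, and therefore the epoch has $O(z/\eta)$ of them.\qed
\end{proof}

\subsection{Tight Occurrences}

A tight occurrence consumes a piece and leaves at most two much shorter ones.
We measure this progress with a potential function.

\begin{lemma}\label{lem:tight}
If there are $F_\ell$ loose occurrences, then there are
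$O((z+F_\ell)m^\varepsilon)$ tight ones.
\end{lemma}

\begin{proof}
Give a piece $X$ the weight $\min(|X|,m)^\varepsilon$, and let $\Phi$ be the
total weight. After the rounds with $|\gamma|>m$ we have
$\Phi\le(2z+1)m^\varepsilon$.

Consider a later round, with $f_t$ tight and $f_\ell$ loose occurrences. The
body adds $|\gamma|^\varepsilon$ to $\Phi$. A tight occurrence is the only one
replaced in its piece, because $\eta<1$. That piece weighs at least
$|\gamma|^\varepsilon$, and each of its at most two overhangs weighs at most
$(\eta|\gamma|)^\varepsilon=|\gamma|^\varepsilon/8$. So a tight occurrence
lowers $\Phi$ by at least $\frac34|\gamma|^\varepsilon$. A loose occurrence
splits a piece into at most two shorter ones, and so raises $\Phi$ by at most
$m^\varepsilon$.

If $f_\ell=0$, then $f_t\ge2$ and $\Phi$ changes by at most
$(1-\frac34f_t)|\gamma|^\varepsilon\le-f_t/4$. If $f_\ell\ge1$, it changes by
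at most $2f_\ell m^\varepsilon-\frac34f_t$. In both cases the change is at most
$2f_\ell m^\varepsilon-f_t/4$. Summing over the rounds and using $\Phi\ge0$
gives the claim.\qed
\end{proof}

\paragraph{Final Bounds.}
By Lemmas~\ref{lem:loose} and~\ref{lem:tight},
$F=O(z\,m^\varepsilon\eta^{-2}\log m)$. Our parameters give
$m^\varepsilon\eta^{-2}=2^{2\sqrt{6\log m}}$, and $2\sqrt6<5$.
Lemma~\ref{lem:size} and $z\le g$ now yield our first result.

\begin{theorem}\label{thm:upper}
On a text of length $n$ with $z$ LZ77 phrases, \LM\ outputs a grammar of size
$O(z\,2^{5\sqrt{\log(2n/z)}})$. Its approximation ratio is
$O(2^{5\sqrt{\log n}})$.
\end{theorem}

\section{Lower Bound}

Suppose that some pieces are nested fragments $M_0\supset M_1\supset\cdots$ of
one string, and that nothing else interferes. \LM\ cuts $M_1$ out of $M_0$,
then $M_2$ out of $M_1$, and so on. Each round consumes one piece and produces
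two overhangs. We will arrange for the overhangs of different nests to form new
nests at a smaller scale, so that the number of pieces doubles again and again.

Every end of these overhangs is a copy of an end that already existed. Still,
the overhangs can all be different, because a piece is determined by a
\emph{pair} of ends. We therefore design first a sequence of graphs on a fixed
set of points, each with twice as many edges as the previous one. Then we embed
the graphs in a string. Finally we show that the other pieces produced along
the way disturb only the margins of the construction.

Throughout, $t\ge2$ is a parameter, $k=2t$ and $q=2^t$.

\subsection{The Text}

\paragraph{Points and Edges.}
A \emph{point} is a tuple $p=(c,j,h,a,w)$, where $c,j$ are integers in $[-k,k]$
and $h,a,w\in\Zq$. Its \emph{radius} is $\max(|c|,|j|)$. For $1\le i\le t$ let
$\beta_i=2^{t-i+1}$, and let $S_i$ be the set of odd numbers in $[1,\beta_i]$.
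Then $|S_i|=2^{t-i}$, the elements of $S_i$ are distinct modulo $q$, and
$S_{i-1}=\{\beta_i\pm d: d\in S_i\}$ for $i\ge2$.

\begin{definition}
The \emph{edges of level $i$} are the ordered pairs of points
\begin{equation}\label{eq:edge}
 (c,\;j,\;h,\;a,\;b+jd)\ \longrightarrow\ (c+1,\;-j,\;h+d,\;b,\;a+jd),
\end{equation}
for $-k\le c<k$, $|j|\le k$, $h,a,b\in\Zq$ and $d\in S_i$. The radius of an
edge is the larger radius of its two points.
\end{definition}

We pass from level $i\ge2$ to level $i-1$ by a change of coordinates $\psi_i$.
For $p=(c,j,h,a,w)$ put $j'=(-1)^jc$ and $h'=w+\beta_ij$. Put $(u,v)=(h,a)$ if
$j$ is even, and $(u,v)=(a,h)$ if $j$ is odd. Then
\[
 \psi_i(p)=(j,\;j',\;h',\;u+j'h',\;v-j'h').
\]

\begin{lemma}\label{lem:psi}
The map $\psi_i$ is a bijection on the points and preserves the radius. The
edges of level $i-1$ are exactly the images under $\psi_i$ of the pairs of
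points
\begin{equation}\label{eq:step}
 (c,j,h,a,w)\ \longrightarrow\ (c,j+1,h,a,w\pm d),\qquad d\in S_i .
\end{equation}
\end{lemma}

\begin{proof}
From $\psi_i(p)$ we recover $j$, $c$, $w$, $u$ and $v$, in this order. The
radius is clearly preserved. Let $p\to\bar p$ be a pair~\eqref{eq:step}, and
let $d'=\beta_i\pm d\in S_{i-1}$. Going from $p$ to $\bar p$ negates $j'$, adds
$d'$ to $h'$, and swaps $u$ with $v$. With $a'=u+j'h'$ and $b'=v-j'(h'+d')$ we
obtain
\[
 \psi_i(p)=(j,j',h',a',b'+j'd'),\qquad
 \psi_i(\bar p)=(j+1,-j',h'+d',b',a'+j'd'),
\]
which has the form~\eqref{eq:edge}. An edge is determined by its first point
and its value $d'$, so every edge of level $i-1$ arises in this way.\qed
\end{proof}

\paragraph{The Base Strings.}
Let $W_0$ consist of two different letters, said to be of level 0. Given
$W_{i-1}$, of length $\omega$, we build $W_i$ as follows.
\begin{itemize}
\item A \emph{region} of level $i$ has $q^2$ copies of $W_{i-1}$, called
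\emph{slots} and indexed by $\Zq^2$ in a fixed order. There is a \emph{spacer}
of length $3\omega$ before the first slot, between consecutive slots, and after
the last one. A region has length $\rho_i=(4q^2+3)\omega$.
\item $W_i$ has $2k+1$ regions, numbered $-k,\ldots,k$ from left to right.
There is a \emph{wall} of length $\lambda_i=3\rho_i$ before the first region,
between consecutive regions, and after the last one.
\end{itemize}
Each of these spacers and walls is a run of its own new letter, of level $i$.
Note that $|W_i|=(8k+7)\rho_i<\lambda_{i+1}$. For $i\ge2$, the regions of the
copy of $W_{i-1}$ in a slot are the \emph{subregions} of that slot.

A \emph{position} in a string is a place between two letters, or one of its two
ends. The position $\pos_i(p)$ of a point $p=(c,j,h,a,w)$ in $W_i$ lies in slot
$(h,a)$ of region $c$. For $i=1$ it is the middle of that slot. For $i\ge2$ it
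is the position $\pos_{i-1}(\psi_i(p))$ of that slot, and hence it lies
strictly inside subregion $j$. We identify an edge of level $i$ with the
substring of $W_i$ between the positions of its two points.

A \emph{guard} of level $i$ is a region of $W_i$ together with the $2\rho_i$
letters on each side of it. It has length $5\rho_i$, and both its ends lie
inside walls.

\begin{definition}
The text $T_t$ is the concatenation of all the edges of level $t$ and all the
guards of levels $1,\ldots,t$, separated by distinct new letters.
\end{definition}

The separators are never part of a repeat, so from now on we let them delimit
pieces, as nonterminals do.

\begin{lemma}\label{lem:small}
We have $\log|T_t|=2t^2+O(t\log t)$, and $T_t$ has a grammar of size
$O(t^4q^3)$.
\end{lemma}

\begin{proof}
We have $|W_t|=2((8k+7)(4q^2+3))^t$. The text lists $O(t^2q^3)$ substrings of
$W_t$, and an edge of level $t$ has length $\Omega(|W_t|/k)$. This gives the
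first claim.

On each level, generate each of the $O(kq^2)$ runs with $O(t^2)$ binary rules
by repeated doubling. Join the runs and the slots with a balanced binary tree,
of height $O(t)$. The result is a grammar for $W_t$ of size $O(t^4q^2)$ and
height $O(t^2)$. Any substring of $W_t$ is a concatenation of $O(t^2)$ of its
symbols, so a start rule of length $O(t^4q^3)$ generates $T_t$.\qed
\end{proof}

\subsection{How Cuts Are Copied}

Fix an execution of \LM\ on $T_t$. We give every piece a location in $W_t$. An
initial piece is located at any of its occurrences. An overhang keeps its
location within the piece it came from, and a body takes the location of any
one of the replaced occurrences. The two \emph{ends} of a piece are thus
positions of $W_t$.

Call a substring $X$ of $W_t$ \emph{mixed} if it has two different letters, and
let its \emph{level} $l$ be the largest level of its letters. Every occurrence
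of $X$ in $W_t$ lies within a copy of $W_l$. A mixed $X$ contains an end of the
run of some letter of level $l$, and that letter has only one run in $W_l$. So
\emph{a mixed string has the same offset in every copy of $W_l$ that contains
it}. In particular its occurrences never overlap, and it is a repeat as soon as
it occurs twice on the right-hand sides.

\begin{lemma}\label{lem:unique}
Let a mixed string $X$ be a piece at some moment. Consider the first moment,
from then on, at which the threshold is below $|X|$. At that moment $X$ is a
piece, and neither then nor later does any other piece contain $X$.
\end{lemma}

\begin{proof}
A round with $|\gamma|\ge|X|$ can touch the piece $X$ only if $\gamma=X$, and
then the body is $X$. Once the threshold is below $|X|$, the string $X$ has
only one occurrence. When a later round cuts that piece, no occurrence is
left.\qed
\end{proof}

\begin{definition}
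A position of $W_t$ is \emph{$(i,r)$-safe} if it is not strictly inside a
region of level $i$, or if it is the position $\pos_i(p)$ of a copy of $W_i$
for some point $p$ of radius at least $r$. A piece is $(i,r)$-safe if both its
ends are.
\end{definition}

Safety is kept when $r$ is lowered. By Lemma~\ref{lem:psi}, an $(i,r)$-safe
position with $i\ge2$ is also $(i-1,r)$-safe.

\begin{lemma}\label{lem:copy}
Consider a round with $|\gamma|>\lambda_i$. If all the pieces that contain
$\gamma$ are $(i,r)$-safe, then so are all the pieces the round creates.
\end{lemma}

\begin{proof}
It suffices to show that both ends of each replaced occurrence are safe. By
symmetry we consider only left ends.

If $\gamma$ is not mixed, its letter has level above $i$, since no run of level
at most $i$ is longer than $\lambda_i$. Then the end is not strictly inside a
region of level $i$.

Otherwise $\gamma$ has level $l\ge i$, because $|\gamma|>|W_{i-1}|$, and all
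its occurrences have the same offset in $W_l$. If this offset is 0, the end is
again not strictly inside a region of level $i$. If it is positive, all the
occurrences are preceded in $W_t$ by the same letter $x$. As $x\gamma$ is not a
repeat, some occurrence of $\gamma$ begins its piece. Its left end is safe. The
other left ends have the same offset in $W_l$, so they are safe too.\qed
\end{proof}

\subsection{Doubling the Pieces}

\emph{Stage $i$} consists of the rounds with
$\lambda_i<|\gamma|\le\lambda_{i+1}$, where $\lambda_{t+1}=\infty$. The stages
take place in the order $t,t-1,\ldots$

\begin{lemma}\label{lem:stage}
For $1\le i\le t$, the following holds when stage $i$ begins. Every edge of
level $i$ and radius at most $2i$ is a piece, every guard of level at most $i$
is a piece, and all the other pieces are $(i,2i)$-safe.
\end{lemma}

This is true for $i=t$ by the definition of $T_t$. The rest of this subsection
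assumes it for some $i\ge2$ and proves it for $i-1$.

Write $r=2i$, $\omega=|W_{i-1}|$ and $\rho=\rho_i$. We abbreviate $(i,s)$-safe
to \emph{$s$-safe}. A piece is \emph{long} if its length exceeds $\lambda_i$,
and \emph{short} otherwise. Only long pieces are cut in this stage. The guards
of level $i$ are $r$-safe, and those of lower levels are short.

\paragraph{Cells.}
A \emph{cell} is a tuple $\kappa=(c,h,a,b,d)$ with $|c|,|c+1|\le r$,
$h,a,b\in\Zq$ and $d\in S_i$. Its \emph{members} $M_{-r},\ldots,M_r$ are the
edges~\eqref{eq:edge} with these parameters and $j=-r,\ldots,r$. The members of
all the cells are exactly the edges of level $i$ and radius at most $r$.

Member $M_j$ starts in subregion $j$ of slot $(h,a)$ of region $c$. It ends in
subregion $-j$ of slot $(h+d,b)$ of region $c+1$. Hence
\[
 M_{-r}\supset M_{-r+1}\supset\cdots\supset M_r .
\]
Different cells have different pairs of slots. The \emph{span} of $\kappa$ is
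the substring of $W_i$ from the start of its left slot to the end of its right
slot. Its \emph{gap} is the substring between the two slots, which is $2\omega$
letters shorter. Gaps are longer than $\lambda_i$, and spans are shorter than
$5\rho$. The lengths of all spans are congruent modulo $4\omega$, and two
different spans of equal length start at least $4\omega$ positions apart.

A cell is \emph{open} while the threshold is at least the length of its gap.
All cells are open when the stage begins, since their members share the gap,
and none is open when it ends. A round is a \emph{$\kappa$-round} if $\kappa$
is open and $\gamma$ is a substring of its span. Then $\gamma$ is mixed and
covers all but at most $2\omega$ letters of the span. By the facts above, no
round is a $\kappa$-round for two different cells. A piece \emph{belongs} to
$\kappa$ if it is a member of $\kappa$ or the body of a $\kappa$-round.

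\paragraph{The Long Pieces.}
We claim that throughout the stage:
\begin{enumerate}
\item[(A)] Every long piece is $r$-safe or belongs to an open cell.
\item[(B)] Every piece that belongs to an open cell starts at a point in its
left slot and ends at a point in its right slot. One of these pieces is a
substring of the member $M_r$.
\end{enumerate}
Both hold initially. Consider a round that is not a $\kappa$-round for any
$\kappa$. By (A) and (B) it cuts only $r$-safe pieces that belong to no open
cell. By Lemma~\ref{lem:copy} it creates only $r$-safe pieces.

Now consider a $\kappa$-round. The pieces it cuts are $r$-safe or belong to
$\kappa$, so they are all $0$-safe. By Lemma~\ref{lem:copy} the ends of
$\gamma$ are $0$-safe. They lie within $2\omega$ of the ends of the span, and
spacers have length $3\omega$. So they are points in the two slots of $\kappa$,
and $\gamma$ contains the gap. If the round cuts a substring of $M_r$, the body
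is a substring of $M_r$. This preserves (B).

The overhangs of a $\kappa$-round are short. Indeed, the threshold is below
$5\rho$, so by Lemma~\ref{lem:unique} no piece properly contains a guard of
level $i$. But $\gamma$ starts in region $c$, ends in region $c+1$, and
contains the wall between them. A piece extending more than $\lambda_i=3\rho$
letters beyond $\gamma$, on either side, would properly contain the guard of
one of these regions. Thus the only new long piece is the body, which belongs
to $\kappa$.

Finally, suppose that a cell $\kappa$ ceases to be open. Its gap then has only
one occurrence. By (B) only one piece belongs to $\kappa$, and it is a
substring of $M_r$. Its ends are points in a subregion numbered at least $r$
and in one numbered at most $-r$, so it is $r$-safe. This preserves (A) and
proves the claim.

\paragraph{The Chain of an Interior Cell.}
Call $\kappa$ \emph{interior} if $|c|,|c+1|<r$, and fix such a cell. Its
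members $M_{-r}$ and $M_r$ are $r$-safe, and the others are not.

As long as the threshold is at least $|M_{-r+1}|$, a $\kappa$-round either has
$\gamma=M_{-r+1}$ or cuts only $r$-safe pieces. Consider the first moment at
which the threshold is smaller. The pieces that belong to $\kappa$ and are not
$r$-safe are then exactly the members $M_{-r+1},\ldots,M_{r-1}$, possibly with
repetitions. By Lemma~\ref{lem:unique}, $M_{-r+1}$ occurs only once, and from
now on no $r$-safe piece contains it. This has the following consequence.
\begin{enumerate}
\item[(C)] From now on, for $-r+1\le j\le r-3$, no $r$-safe piece shares with
$M_j$ a substring of length at least $|M_{j+1}|$.
\end{enumerate}
Suppose that an $r$-safe piece $X$ does. The shared substring is mixed and has
level $i$, so it aligns $X$ with $M_j$ in a copy of $W_i$. Let
$\rho'=\rho_{i-1}$. Subregions have length $\rho'$ and start every $4\rho'$
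positions, so $|M_j|-|M_{j+1}|<10\rho'$. Hence $X$ starts less than $10\rho'$
positions after $M_j$ does, if not earlier. Since $j\le r-3$, subregion $r$ of
the left slot starts more than $11\rho'$ positions after $M_j$ does. So $X$
starts before subregion $r$. As $|c|<r$, this slot has no $r$-safe position
from the start of subregion $-r+1$ to the start of subregion $r$. Therefore $X$
starts before $M_{-r+1}$. Symmetrically, it ends after $M_{-r+1}$. Then $X$
contains $M_{-r+1}$, a contradiction that proves (C).

We now follow the members for $j=-r+1,\ldots,r-3$ in turn. Assume that $M_j$ is
a piece and occurs only once, and that the pieces belonging to $\kappa$ that
are not $r$-safe are exactly $M_j,\ldots,M_{r-1}$. Then $M_{j+1}$ is a repeat.
So the threshold stays at least $|M_{j+1}|$ until some round cuts $M_j$ or
$M_{j+1}$, and the shorter members are not touched before then.

That round is a $\kappa$-round, and its string $\gamma$ is a substring of $M_j$
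of length at least $|M_{j+1}|$. It occurs only once inside $M_j$, and by (C) it
occurs in no $r$-safe piece. By (A), its other occurrences are in pieces that
belong to $\kappa$. Hence $\gamma=M_{j+1}$. The round leaves the body
$M_{j+1}$, which now occurs only once, and the two overhangs of $M_j$. Our
assumption thus holds for $j+1$. We call these the \emph{chain rounds} of
$\kappa$.

The left overhang of $M_j$ lies within one slot. By~\eqref{eq:edge}, it runs
between the points
\begin{equation}\label{eq:left}
 (c,\,j,\,h,\,a,\,b+jd)\ \longrightarrow\ (c,\,j+1,\,h,\,a,\,b+(j+1)d).
\end{equation}
The right overhang also lies within one slot, and runs between the points
\begin{equation}\label{eq:right}
 (c+1,\,-j-1,\,h+d,\,b,\,a+(j+1)d)\ \longrightarrow\
 (c+1,\,-j,\,h+d,\,b,\,a+jd).
\end{equation}
These are pairs of the form~\eqref{eq:step}, with signs $+$ and $-$
respectively. By Lemma~\ref{lem:psi} and the definition of $\pos_i$, both
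overhangs are edges of level $i-1$.

\paragraph{The End of the Stage.}
Take a pair~\eqref{eq:step} whose two points have radius at most $r-2$, that
is, with $|c|\le r-2$ and $-r+2\le j\le r-3$. If its sign is $+$, it is the
overhang~\eqref{eq:left} of the cell $(c,h,a,w-jd,d)$ at step $j$. If its sign
is $-$, it is the overhang~\eqref{eq:right} of the cell $(c-1,h-d,w+jd,a,d)$ at
step $-j-1$. Both cells are interior, and both steps lie in $[-r+1,r-3]$.
Overhangs of chain rounds are short, so they survive the stage. By
Lemma~\ref{lem:psi}, every edge of level $i-1$ and radius at most $r-2$ is
therefore a piece when the stage ends. The guards of level at most $i-1$
survive as well.

It remains to check that every other piece is $(r-2)$-safe. The long pieces are
$r$-safe by (A), and so are the other short pieces that existed when the stage
began. If an overhang of a chain round has a point of radius above $r-2$, its
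other point has radius at least $r-2$.

Every round that is not a chain round cuts only $(r-2)$-safe pieces, and so
creates only such pieces by Lemma~\ref{lem:copy}. To see this, consider by (A)
a piece that it cuts and that belongs to an open cell $\kappa$. If $\kappa$ is
not interior, then $|c|,|c+1|\ge r-1$, and the piece is $(r-1)$-safe by (B).
Suppose that $\kappa$ is interior. Until its last chain round, the piece is
$r$-safe or equal to $M_{-r+1}$. After that round, the only pieces of $\kappa$
that are not $r$-safe are $M_{r-2}$ and $M_{r-1}$. They are $(r-2)$-safe, and
by induction so are the bodies of all later $\kappa$-rounds.

Since $r-2=2(i-1)$, and an $(i,r-2)$-safe piece is $(i-1,r-2)$-safe, this
completes the proof of Lemma~\ref{lem:stage}.\qed

\paragraph{Final Bounds.}
In stage 2 we have $r=4$. There are $q^3|S_2|=q^32^{t-2}$ cells with $c=0$. All
are interior, so each has its own chain rounds. Every round adds a rule, and
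thus the output has size at least $q^32^{t-2}$. By Lemma~\ref{lem:small}, this
is $\Omega(2^t/t^4)$ times the size of the smallest grammar.

Given a large $n$, take the largest $t$ with $|T_t|\le n$. Then
$t=\sqrt{(\log n)/2}-O(\log\log n)$. Pad $T_t$ to length $n$ with a separator
and a run of a new letter, as needed. This adds $O(\log n)$ to the size of the
smallest grammar, and the rounds outside the padding still form an execution of
\LM\ on $T_t$.

\begin{theorem}\label{thm:lower}
For every large $n$ there is a text of length $n$ on which every execution of
\LM\ outputs a grammar of size at least
$g\cdot2^{\sqrt{(\log n)/2}-O(\log\log n)}$. Together with
Theorem~\ref{thm:upper}, the approximation ratio of \LM\ is
$2^{\Theta(\sqrt{\log n})}$.
\end{theorem}

\section{Conclusions}

We have shown that the approximation ratio of \LM\ is
$2^{\Theta(\sqrt{\log n})}$. Primary occurrences limit how often the algorithm
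can cut a piece much longer than the repeat it is removing. All its other work
shortens the pieces so quickly that their number can double only
$O(\sqrt{\log n})$ times, and our texts force that many doublings.

Two questions remain. The constant in the exponent lies between $1/\sqrt2$ and
$5$, and we have not tried to optimize either value. Also, our hard texts use
$2^{\Theta(\sqrt{\log n})}$ different letters. The upper bound holds on every
alphabet, but we have not proved a matching lower bound for a fixed one.

\end{document}
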